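# Energetics of coupled limit-cycle oscillators: how far can coupling reduce dissipation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak attractive Cartesian coupling is known to lower the steady-state entropy production rate (EPR) of identical stochastic limit-cycle oscillators. Here we derive sharp bounds that hold at every coupling strength and system size, for the radial drift $r(1-r^m)/m$. All-to-all coupling lowers the EPR at every strength and effective temperature if and only if $m\le2$, a range that ends at the Stuart–Landau oscillator. For $m\le1$, the same is true on every vertex-transitive network. The reduction is also limited. For $m\le1$, the EPR per oscillator of any network exceeds $2\omega^2/K_c$, where $\omega$ is the intrinsic frequency and $K_c$ is the mean-field synchronization threshold. On vertex-transitive networks this holds for all $m$. Large all-to-all populations approach the bound exactly when they are tuned to the onset of synchronization.

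## I. Introduction

A noisy self-sustained oscillator carries a circulating probability current. The irreversibility of this current is measured by the EPR [1], which also limits how coherent the oscillation can be [2]. Since oscillators usually operate in groups, one would like to know whether interactions reduce this cost, and by how much.

The answer depends on the model. Synchronization lowers dissipation for phase oscillators with odd coupling functions [3] and for driven Potts models [4], while synchronizing molecular clocks requires extra energy [5]. In a thermodynamically consistent model of two phase oscillators, either outcome can occur [6]. For identical two-dimensional *linear* Langevin systems, Kharbanda, Burnet, and Sabass proved that the EPR decreases monotonically with coupling [7].

The closest work is that of Burnet, Kharbanda, Tobias, and Sabass [8], who studied circular limit cycles with fluctuating radii. For full Cartesian coupling, they showed that the initial EPR slope is negative and computed the strong-coupling asymptotics. From these two limits they deduced a finite-coupling minimum at low noise. Intermediate couplings were treated numerically. The limits do not determine whether the EPR stays below its uncoupled value, how deep the minimum can be, or where it lies.

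In this work, we address these three questions without expanding in the coupling or the noise. We combine classical correlation inequalities for two-component ferromagnets with exact stationary identities.

Section II introduces the model and a comparison principle. Sections III and IV give the upper and lower EPR bounds, and Sec. V locates the minimum in large populations. Section VI collects the results and their limitations, Sec. VII states the published inequalities we use, and the Appendix contains the proofs.

## II. Background

### A. Oscillator model and EPR

We consider $N\ge2$ identical oscillators $z_i=r_ie^{\mathrm i\theta_i}$ obeying

$$
\dot z_i=\Big[\frac{F(r_i)}{r_i}-\mathrm i\omega\Big]z_i+k\sum_jc_{ij}(z_j-z_i)+\sqrt{2T}\,(\xi_{x_i}+\mathrm i\xi_{y_i}),
\qquad F(r)=\frac{r(1-r^m)}{m}. \tag{1}
$$

The $\xi$ are independent standard white noises, $T=1/\beta$ is the effective temperature, $m>0$, $k>0$, and $\omega\ne0$. These are the members of the family in Ref. [8] whose origin is linearly unstable ($n=1$ there). The numerical work in Ref. [8] uses $m=1$, and $m=2$ is the isochronous Stuart–Landau oscillator.

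The weights $c_{ij}=c_{ji}\ge0$ form a connected graph. We call the network *homogeneous* if a weight-preserving permutation maps any given site to any other. Examples are all-to-all networks, rings, periodic lattices, and hypercubes.

Let $u_i=r_i^2$ and $J_{ij}=\beta kc_{ij}/2$, and define the Laplacian $(Lz)_i=\sum_jJ_{ij}(z_i-z_j)$. The stationary density is [8]

$$
p\propto\exp\Big[-\sum_i\Phi(u_i)-z^\dagger Lz\Big], \tag{2}
$$

where the on-site potential has derivative

$$
g(u):=\Phi'(u)=-\frac{\beta F(r)}{2r}=\frac{\beta}{2m}\,(u^{m/2}-1). \tag{3}
$$

Thus $g$ is the intrinsic net damping in units of $2T$. The stationary current is a rigid rotation, so the EPR is [8]

$$
\sigma(k)=\beta\omega^2\sum_ia_i,\qquad a_i:=\langle u_i\rangle. \tag{4}
$$

Unlabeled brackets denote coupled stationary averages. A free oscillator has $\sigma_0=\beta\omega^2a_0$, with $a_0=\langle u\rangle_0$. Its radial density is $rp_0(r)$, where $p_0'=\beta Fp_0$.

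### B. A linearly damped reference oscillator

Adding linear damping to a free oscillator gives the densities $f_s(u)\propto e^{-\Phi(u)-su}$ on $[0,\infty)$, with $s\in\mathbb R$. Their mean $a(s)$ decreases strictly from $\infty$ to $0$. We regard the intensity-weighted damping as a function of this mean,

$$
\kappa(a):=\frac{\langle ug\rangle_s}{\langle u\rangle_s}=\frac1a-s,\qquad a=a(s). \tag{5}
$$

The second equality follows from integration by parts.

Since $\kappa$ is the average of the increasing function $g$ under $uf_s/a$, we have $\kappa'(a)>0$. It runs from $g(0)<0$ to $\infty$ and therefore has a unique zero $a_c=a(s_c)=1/s_c$. Jensen's inequality applied to $\langle u^{1+m/2}\rangle_{s_c}=\langle u\rangle_{s_c}$ gives $a_c<1$. We define

$$
K_c:=2Ts_c,\qquad \sigma_c:=\beta\omega^2a_c=\frac{2\omega^2}{K_c}. \tag{6}
$$

Equivalently, $K_c$ solves $\int_0^\infty r^2Fp_0\,e^{-\beta K_cr^2/2}\,\mathrm dr=0$. Section V identifies it as the mean-field synchronization threshold.

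### C. Radial distribution under coupling

On any network, the conditional mean of one oscillator given another has the form

$$
\langle z_j\mid z_i\rangle=b_{ji}(u_i)\,z_i,\qquad b_{ji}\ \text{positive and nonincreasing} \tag{7}
$$

(Appendix A). Write the density of $u_i$ as $f^{(i)}=f_0H_i$. Differentiating the marginal of Eq. (2) with respect to $\bar z_i$ gives

$$
(\ln H_i)'(u)=\sum_jJ_{ij}\,[b_{ji}(u)-1]. \tag{8}
$$

Hence $H_i$ is log-concave, and so is $f^{(i)}/f_s$ for every $s$.

This leads to a comparison principle (Appendix B). If $f/f_s$ is log-concave and the probability density $f$ has mean at least $a(s)$, then

$$
f(0)\le f_s(0),\qquad \int qf\,\mathrm du\ \ge\int qf_s\,\mathrm du \tag{9}
$$

for every concave nondecreasing $q(u)$. If the means are equal, the second inequality holds for every concave $q$. It is then strict when $q$ is strictly concave and $f\neq f_s$.

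## III. EPR reduction at arbitrary coupling strength

We first ask when

$$
\sigma(k)<N\sigma_0\qquad\text{for every }k>0. \tag{10}
$$

Let $\psi(r)=1+\epsilon r$, with either $\epsilon=0$ and $m\le2$, or $\epsilon=1$ and $m\le1$. In both cases $\psi g$ is concave and nondecreasing in $u$ (Appendix B). We measure the average outward pull of the network on oscillator $i$ by

$$
X_i:=\big\langle\psi(r_i)\,(\ln H_i)'(u_i)\big\rangle
=\Big\langle\psi(r_i)g(u_i)-\frac{\epsilon}{2r_i}\Big\rangle-f^{(i)}(0). \tag{11}
$$

The second form follows from integration by parts and vanishes for a free oscillator. Equation (9) with $s=0$ therefore gives

$$
a_i\ge a_0\quad\Longrightarrow\quad X_i\ge0. \tag{12}
$$

We apply this implication to increasingly general networks.

### A. All-to-all coupling

For $c_{ij}=1$, the oscillators are independent given an auxiliary mean field. Its scaled intensity $x$ has density proportional to $h(x)^N$, with $h>0$. For $\epsilon=0$ we find (Appendix C)

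$$
X_i=\frac{\beta Nk}{2}\left[\int_0^\infty\mathrm dy\,e^{-y}\,
\frac{\int_y^\infty h(x)^{N-1}h(x-y)\,\mathrm dx}{\int_0^\infty h(x)^N\,\mathrm dx}-1\right]. \tag{13}
$$

By Hölder's inequality, the fraction is at most $(\int_y^\infty h^N/\int_0^\infty h^N)^{1-1/N}<1$. Thus $X_i<0$, and **Eq. (10) holds for every $N$, every $T$, and every $m\le2$**.

This range is optimal. Reference [8] gives $\sigma(\infty)=N\beta\omega^2\langle r^2\rangle_{0,N\beta}$, where the free moment at inverse temperature $\beta$ is $\langle r^2\rangle_{0,\beta}=1+(2-m)/\beta+\mathcal O(\beta^{-2})$. For each $m>2$, Eq. (10) therefore fails at low noise and strong coupling.

### B. Homogeneous networks

On other graphs no single mean field decouples the oscillators. We instead use the fact that the coupling forces sum to zero. This yields (Appendix D)

$$
\sum_iX_i\le-\frac\beta2\sum_{i\ne j}\langle q_*(u_i)\rangle\,\langle\cos(\theta_i-\theta_j)\rangle . \tag{14}
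$$

Here $q_*$ is an explicit concave nondecreasing function, and all the cosine averages are positive. Appendix D also shows that $\langle q_*\rangle_0>0$ for $m\le1$ at every $\beta$, and for $1<m\le2$ when $\beta\le10$.

On a homogeneous network all $a_i$ are equal. If they were at least $a_0$, Eq. (9) would make the right-hand side of Eq. (14) negative, contradicting Eq. (12). Hence Eq. (10) holds on every homogeneous network in these parameter ranges.

### C. Arbitrary networks

Without any symmetry, a maximum principle on the graph shows that $a_i<a_0$ at *every* site provided that

$$
\int_0^\infty(r-1)\,\psi(r)\,p_0(r)\,\mathrm dr\ge0 \tag{15}
$$

(Appendix E). This condition involves only the free oscillator. For each $m\le2$ it holds at sufficiently high $T$, and for $m=1$ it holds whenever $\beta\le3$.

### D. Summary

For $m\le2$, the initial EPR decrease of an all-to-all population is never fully reversed by stronger coupling. For $m\le1$, this extends to all homogeneous networks. On arbitrary networks it holds above a temperature that is independent of the network.

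## IV. The largest possible reduction

We next establish the lower bound

$$
\sigma(k)>N\sigma_c=\frac{2N\omega^2}{K_c}\qquad\text{for every }k>0. \tag{16}
$$

Its source is an inequality valid on every network, for every $m$ and $T$ (Appendix F):

$$
\sum_i\kappa(a_i)\ \ge\ \sum_i\frac{\langle u_i\,g(u_i)\rangle}{a_i}\ >\ 0. \tag{17}
$$

Coupling draws oscillators toward the origin, where their intrinsic damping is negative. Equation (17) says that it cannot make the summed intensity-weighted damping negative.

### A. Homogeneous networks

When all $a_i$ are equal, Eq. (17) gives $\kappa(a_i)>0$, so $a_i>a_c$. Equation (16) thus holds on every homogeneous network, for all $m$ and $T$.

### B. Arbitrary networks

An inhomogeneous network might do better by suppressing some oscillators more than others. This is excluded if $\kappa$ lies below its tangent at $a_c$, since then

$$
0<\sum_i\kappa(a_i)\le\kappa'(a_c)\sum_i(a_i-a_c).
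$$

Appendix G proves that $\kappa$ is concave for $m\le1$. Therefore, **for $m\le1$, Eq. (16) holds on every network at every temperature**. The same appendix proves the tangent inequality for the Stuart–Landau oscillator when $\beta\le9$.

### C. Summary

For $m\le1$, no choice of size, topology, or coupling strength brings the EPR per oscillator down to $\sigma_c$. This value is determined by the free oscillator alone.

## V. Dissipation at the onset of synchronization

Noisy mean-field populations are known to undergo a transition to collective oscillation [9]. For Eq. (1) with $c_{ij}=1$ and fixed $K=Nk$, the mean field vanishes as $N\to\infty$ when $K\le K_c$ and has nonzero amplitude when $K>K_c$ (Appendix H).

For $K\le K_c$, the EPR per oscillator tends to $\beta\omega^2a(\beta K/2)$. This function decreases with nonzero slope and equals $\sigma_c$ at $K_c$. Together with Eq. (16), we obtain

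$$
\lim_{N\to\infty}\ \inf_{k>0}\frac{\sigma(k)}N=\frac{2\omega^2}{K_c} \tag{18}
$$

for every $m$ and $T$. The optimum is also unique in this limit. For any sequence of couplings $k_N$,

$$
\frac{\sigma(k_N)}N\to\sigma_c\quad\Longleftrightarrow\quad Nk_N\to K_c. \tag{19}
$$

The depth of the minimum has simple limits. At low noise,

$$
K_c\sim2T,\qquad \sigma_0-\sigma_c\to4\omega^2\qquad(T\to0), \tag{20}
$$

independently of $m$. A large, strongly coupled population saves only $(2-m)\omega^2$ per oscillator in the same limit. At high noise,

$$
\frac{\sigma_c}{\beta\omega^2}\to\Gamma(2+m/2)^{-2/m}\qquad(T\to\infty). \tag{21}
$$

Here $\beta\omega^2$ is the EPR per oscillator of a large, strongly coupled population. The ratio is $16/(9\pi)\approx0.57$ for $m=1$ and $1/2$ for $m=2$.

## VI. Summary and Discussion

We have bounded the EPR of Cartesian-coupled limit-cycle oscillators from both sides. The table lists the proven ranges. Every entry holds for all $N\ge2$ and all $k>0$.

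| Network | $\sigma<N\sigma_0$ | $\sigma>N\sigma_c$ |
|---|---|---|
| All-to-all | $m\le2$, all $\beta$ (optimal in $m$) | all $m$, all $\beta$ |
| Homogeneous | $m\le1$, all $\beta$; or $m\le2$, $\beta\le10$ | all $m$, all $\beta$ |
| Arbitrary | under Eq. (15), e.g. $m=1$, $\beta\le3$ | $m\le1$, all $\beta$; or $m=2$, $\beta\le9$ |

Neither constant can be improved. The first is approached as $k\to0$, and the second by large critical populations. For the $m=1$ model of Ref. [8], $2\omega^2/K_c$ is thus the exact infimum of the EPR per oscillator over all networks.

The results also explain the finite-coupling minimum in large populations. Incoherent neighbors act as linear damping and shrink each orbit as the coupling grows. At the point where the weighted intrinsic damping reaches zero, a collective rhythm appears and holds the amplitudes up. Stable linear systems have no such instability, consistent with their monotonic EPR decrease [7].

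Some cases remain unresolved. We have not proved Eq. (10) for inhomogeneous networks at low noise, or for Stuart–Landau oscillators on general homogeneous networks at $\beta>10$. The temperature limits in the table come from our estimates, and we do not claim that they are sharp. The proofs also rely on the Gibbs form (2) and on convexity of $\Phi$. They do not cover detuning, single-coordinate coupling, or the drifts with $n>1$ in Ref. [8].

## VII. Methods

All results are analytical. We use two published correlation inequalities.

*Ginibre inequality* [10]. Under the weight $\exp[\sum_{i<j}K_{ij}\cos(\theta_i-\theta_j)]$ with $K_{ij}\ge0$, each $\cos(\theta_i-\theta_j)$ has nonnegative mean, and any two have nonnegative covariance.

*FKG inequality* [11]. Let a smooth positive density $P$ on $(0,\infty)^N$ satisfy $\partial_i\partial_j\ln P\ge0$ for $i\ne j$. Then coordinatewise nondecreasing functions have nonnegative covariance. The conditional mean of such a function, given one coordinate, is nondecreasing in that coordinate.

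We also use Chebyshev's inequality: a nondecreasing and a nonincreasing function of one random variable have nonpositive covariance.

## VIII. Appendix

### A. Conditional means

At fixed radii, the phases are plane rotators with $K_{ij}=2J_{ij}r_ir_j$. By the Ginibre inequality,

$$
C_{ij}:=\langle\cos(\theta_i-\theta_j)\mid r_1,\dots,r_N\rangle
$$

is nonnegative and nondecreasing in each radius. For $i\ne j$, the mixed derivative $\partial_{r_i}\partial_{r_j}$ of the logarithm of the radial density is $2J_{ij}C_{ij}$ plus a nonnegative combination of cosine covariances. The radii therefore satisfy the FKG inequality.

To prove Eq. (7), we use the random-walk representation of Brydges, Fröhlich, and Spencer, together with the convexity argument behind the Gaussian inequality of Brydges, Fröhlich, and Sokal [12]. Fix $z_i$. For $\ell\in[0,\infty)^{N-1}$, define

$$
Z(\ell)=\int\exp\Big[-z^\dagger Lz-\sum_{l\ne i}\Phi(u_l+\ell_l)\Big]\prod_{l\ne i}\mathrm d^2z_l,
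$$

and let $Y_j(\ell)$ be the same integral with $z_j$ inserted. These functions are bounded in $\ell$, because $\Phi$ is bounded below and the graph is connected. Integration by parts in $\bar z_j$ gives

$$
\sum_lJ_{jl}(Y_l-Y_j)+\partial_{\ell_j}Y_j=0\quad(j\ne i),\qquad Y_i=z_iZ.
$$

The operator on the left generates a random walk with jump rates $J_{jl}$, together with its occupation times $\ell$. Start the walk at $j$ and stop it on reaching $i$. Optional stopping gives $Y_j(0)=z_i\,\mathbb E_jZ(\ell)$, so

$$
b_{ji}(u_i)=\mathbb E_j\Big\langle\prod_{l\ne i}e^{-[\Phi(u_l+\ell_l)-\Phi(u_l)]}\ \Big|\ u_i\Big\rangle>0.
$$

Since $\Phi$ is convex, the product is nonincreasing in each $u_l$. The FKG inequality makes its conditional mean nonincreasing in $u_i$, which proves Eq. (7). Since $b_{ji}>0$ and $C_{ij}\ge0$, we also have $\langle C_{ij}\rangle>0$.

### B. Comparison principle

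Equation (9) is an instance of the sign-crossing criterion of Karlin and Novikoff [13]. Suppose $f\ne f_s$. By log-concavity, $\{f>f_s\}$ is an interval with endpoints $v_1<v_2\le\infty$.

If $v_1=0$, normalization requires $v_2<\infty$. Then $\int(u-v_2)(f-f_s)\,\mathrm du<0$, contrary to the assumption on the means. Thus $v_1>0$ and $f(0)\le f_s(0)$.

If $v_2<\infty$, let $\lambda(u)$ be the chord of $q$ through $v_1$ and $v_2$. Concavity gives $(q-\lambda)(f-f_s)\ge0$, so

$$
\int q\,(f-f_s)\,\mathrm du\ge\int\lambda\,(f-f_s)\,\mathrm du .
$$

The right-hand side is the chord slope times the difference of the means. It is nonnegative if $q$ is nondecreasing, and zero if the means agree. The inequality is strict for strictly concave $q$.

If $v_2=\infty$, the mean of $f$ is strictly larger, so only nondecreasing $q$ need be considered. The same argument then applies with $\lambda\equiv q(v_1)$.

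We finally check the properties of $\psi g$. For $\epsilon=0$ they follow from Eq. (3). For $\epsilon=1$, put $\chi(r)=(1+r)(r^m-1)$. This is nondecreasing and concave in $u=r^2$ if

$$
\chi'=(1+m)r^m+mr^{m-1}-1,\qquad
\chi'-r\chi''=(1-m^2)r^m+m(2-m)r^{m-1}-1
$$

are both nonnegative. For $m\le1$, each is at least $(1-m)r^m+mr^{m-1}-1$, which is nonnegative by the weighted arithmetic–geometric mean inequality.

### C. All-to-all coupling

Set $s=\beta Nk/2$. As in Ref. [8], we use the Gaussian identity

$$
e^{-z^\dagger Lz}\propto\int\prod_ie^{-s|z_i-w|^2}\,\mathrm d^2w .
$$

With $x=s|w|^2$, the phase average of one factor is

$$
M(u,x)=e^{-su-x}\,\mathrm I_0(2\sqrt{sux})=e^{-su-x}\sum_{l\ge0}\frac{(sux)^l}{l!^2}.
$$

Define

$$
h(x)=\int f_0M\,\mathrm du=e^{-x}\sum_{l\ge0}\alpha_l\frac{x^l}{l!},\qquad
\alpha_l=\int f_0\,e^{-su}\frac{(su)^l}{l!}\,\mathrm du .
$$

Then $x$ has density proportional to $h^N$, and $H_i(u)=\int M h^{N-1}\mathrm dx\big/\int h^N\mathrm dx$. Termwise differentiation gives

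$$
\int f_0\,\partial_uM\,\mathrm du
=s\Big[e^{-x}\sum_{l\ge0}\alpha_l\frac{x^{l+1}}{(l+1)!}-h(x)\Big]
=s\Big[\int_0^xe^{-y}h(x-y)\,\mathrm dy-h(x)\Big].
$$

For $\epsilon=0$ we have $X_i=\int f_0H_i'\,\mathrm du$, and Eq. (13) follows.

### D. Homogeneous networks

#### 1. Force balance

Let $\varphi(r)=\psi(r)/r=\epsilon+1/r$. For fixed $i$, define

$$
\phi_j=\langle\psi(r_i)\,z_j/z_i\rangle=\langle\varphi(r_i)\,r_jC_{ij}\rangle,\qquad C_{ii}=1.
$$

For $j\ne i$, integration by parts gives $\langle(Lz)_j+g(u_j)z_j\mid z_i\rangle=0$. Together with Eq. (8), this yields

$$
(L\phi)_i=-X_i,\qquad (L\phi)_j=\frac\beta2\langle\varphi(r_i)F(r_j)C_{ij}\rangle\quad(j\ne i). \tag{22}
$$

The entries of $L\phi$ sum to zero. Writing $\varphi_i=\varphi(r_i)$ and $F_i=F(r_i)$, we obtain

$$
\sum_iX_i=\frac\beta2\sum_{i<j}\big\langle(\varphi_iF_j+\varphi_jF_i)\,C_{ij}\big\rangle. \tag{23}
$$

The drift $F$ is concave, with maximum $F_*=r_*/(1+m)$ at $r_*=(1+m)^{-1/m}$. Define $d(r)=[F_*-F(r)]/r$ for $r<r_*$, and $d(r)=0$ otherwise. For $r_i\le r_j$,

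$$
\varphi_iF_j+\varphi_jF_i-\varphi_iF_i-\varphi_jF_j
=\Big(\frac1{r_i}-\frac1{r_j}\Big)(F_j-F_i)\le d(r_i).
$$

Consequently $\varphi_iF_j+\varphi_jF_i\le-q_*(u_i)-q_*(u_j)$, where

$$
q_*:=-\varphi F-d=2T\psi g-d .
$$

The function $d$ is a product of two nonnegative, nonincreasing, convex functions of $r$. It is therefore convex and nonincreasing in $r$, and hence in $u$. Thus $q_*$ is concave and nondecreasing in $u$. The FKG inequality gives $\langle q_*C_{ij}\rangle\ge\langle q_*\rangle\langle C_{ij}\rangle$, so Eq. (23) implies Eq. (14).

#### 2. Sign of the free average

Using $Fp_0=Tp_0'$, we find

$$
\langle q_*\rangle_0=Tp_0(0)+\epsilon T\int_0^\infty p_0\,\mathrm dr-\int_0^{r_*}(F_*-F)\,p_0\,\mathrm dr. \tag{24}
$$

We need the two integrals

$$
A=\int_0^{r_*}(F_*-F)\,\mathrm dr=\frac{r_*^2}{2(m+2)},\qquad
B=\int_0^{r_*}F\,\mathrm dr=\frac{m+3}{m+1}\,A .
$$

*Case $m\le1$, $\epsilon=1$.* Since $p_0$ increases on $[0,1]$, the last integral in Eq. (24) is at most $Ap_0(r_*)$. On $[r_*,1]$, $\ln p_0$ is concave and rises by at least $y=\beta F_*(1-r_*)/2$. Bounding it below by its chord gives

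$$
T\int_{r_*}^1p_0\,\mathrm dr\ge p_0(r_*)\,\frac{F_*(1-r_*)^2}{2}\,\frac{e^y-1}{y^2}.
$$

The last factor exceeds $4/3$ for all $y>0$, because

$$
e^y-1-\tfrac43y^2\ge y\Big[\frac{(y-2)(y-3)}6+\frac{y^3}{24}\Big]>0 .
$$

Indeed, the first term in brackets is negative only for $2<y<3$, where it is at least $-1/24$. On the other hand, $r_*\le1/2$ gives

$$
\frac{2A}{F_*(1-r_*)^2}=\frac{m+1}{m+2}\,\frac{r_*}{(1-r_*)^2}\le\frac43 .
$$

Hence $\langle q_*\rangle_0>0$ at every temperature.

*Case $1<m\le2$, $\epsilon=0$.* On $[0,r_*]$, $\ln p_0$ is convex, so $p_0(r)\le p_0(0)e^{\beta Br/r_*}$. Since $F_*-F$ decreases there, Chebyshev's inequality bounds the last integral in Eq. (24) by

$$
Tp_0(0)\,\frac AB\,(e^{\beta B}-1).
$$

We have $A/B\le3/5$. The inequality $\ln(1+m)\ge2m/(2+m)$ gives

$$
B=\frac{m+3}{2(m+2)}(1+m)^{-1-2/m}\le\tfrac23e^{-2}.
$$

For $\beta\le10$, it follows that $e^{\beta B}<5/2$ and $(A/B)(e^{\beta B}-1)<9/10$. Again $\langle q_*\rangle_0>0$.

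### E. Maximum principle on arbitrary networks

Suppose $a_i\ge a_0$ for some $i$. Equations (12) and (22) give $(L\phi)_i\le0$, so $\phi$ attains its maximum at some site $j\ne i$. There $(L\phi)_j\ge0$, which means $\langle\varphi_iF_jC_{ij}\rangle\ge0$. Concavity gives $F(r)\le1-r$, and hence

$$
\langle\varphi_ir_i\rangle=\phi_i\le\phi_j\le\langle\varphi_iC_{ij}\rangle<\langle\varphi_i\rangle .
$$

However, $(r-1)\varphi=1-1/r+\epsilon(r-1)$ is concave and increasing in $u$. By Eq. (9), its coupled average is at least its free average, which is the integral in Eq. (15). This is a contradiction whenever Eq. (15) holds.

As $\beta\to0$, $p_0(r)/p_0(0)\to1$ on bounded intervals. The integrand in Eq. (15) is negative only for $r<1$, so the condition holds at sufficiently high $T$.

For $m=1$ and $\epsilon=1$, write $r^2-1=-2F-(r-1)^2$. Equation (15) becomes

$$
\beta\int_0^\infty(r-1)^2e^{\beta(r^2/2-r^3/3)}\,\mathrm dr\le2. \tag{25}
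$$

Let $\beta\le3$. On $[0,1]$ the exponent is at most $3r^2/2-r^3\le1/2$. Using $e^t\le1+1.3t$ on $[0,1/2]$, this region contributes at most $\beta(1/3+1.3/30)<0.38\beta$.

The region $r=1+v>1$ contributes $e^{\beta/6}R$, where

$$
R=\beta\int_0^\infty v^2e^{-\beta v^2/2-\beta v^3/3}\,\mathrm dv\le\min\{1,\ 0.48\,\beta^{-1/4}\}.
$$

The first bound drops the quadratic term. The second applies the Cauchy–Schwarz inequality to the two exponentials, with constant $(\sqrt\pi/8)^{1/2}<0.48$.

The left-hand side of Eq. (25) is thus below $0.38+e^{1/6}<2$ for $\beta\le1$, and below $1.14+0.48e^{1/2}<2$ for $1\le\beta\le3$.

### F. Positivity of the summed damping

Fix a site $o$. Let $G_i=\langle z_i\bar z_o\rangle=\langle u_ib_{oi}(u_i)\rangle>0$, with $b_{oo}=1$, and put $\kappa_i=\langle u_ig(u_i)\rangle/a_i$. Integration by parts in $\bar z_i$ gives

$$
(LG)_i+\langle u_i\,g(u_i)\,b_{oi}(u_i)\rangle=\delta_{io}.
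$$

The function $g$ increases, while $b_{oi}$ does not. Chebyshev's inequality under the density $uf^{(i)}/a_i$ bounds the second term by $\kappa_iG_i$. We divide by $G_i$ and sum, as in Barta's eigenvalue bound [14]:

$$
\sum_i\kappa_i\ \ge\ \frac1{a_o}+\sum_{i<j}J_{ij}\Big(\frac{G_i}{G_j}+\frac{G_j}{G_i}-2\Big)\ \ge\ \frac1{a_o}>0. \tag{26}
$$

Now choose $s$ with $a(s)=a_i$. Since $ug(u)$ is convex, the equal-mean case of Eq. (9) gives $\kappa_i\le\kappa(a_i)$. This proves Eq. (17).

On a homogeneous network, Eq. (26) implies $\langle z^\dagger Lz\rangle\le N-1$. For reflection-positive lattices, that special case also follows from the infrared bound of Fröhlich, Simon, and Spencer [15].

### G. Concavity of $\kappa$

Let $\gamma$ and $\mu_3$ be the variance and third central moment of $u$ under $f_s$, and set $\eta=\gamma/a^2$. From $\mathrm da/\mathrm ds=-\gamma$ and $\mathrm d\gamma/\mathrm ds=-\mu_3$, Eq. (5) gives

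$$
\kappa'=\frac1\gamma-\frac1{a^2},\qquad \kappa''=\frac2{a^3}-\frac{\mu_3}{\gamma^3}. \tag{27}
$$

Since $\kappa'>0$, we have $0<\eta<1$. Concavity is equivalent to the scale-invariant inequality

$$
\mu_3/a^3\ge2\eta^3. \tag{28}
$$

We show that, at fixed $\eta$, the left-hand side decreases with $m$. We then prove Eq. (28) for $m=2$ when $\eta\ge1/4$, and for $m=1$ when $\eta\le1/4$. Together these cover all $m\le1$.

#### 1. Comparison of exponents

Let $m<m'$. Among the densities $\tilde f\propto\exp(-cu^{1+m'/2}+\xi u)$ with $c>0$, the ratio $\eta$ runs from $1$ to $0$ as $\xi$ runs from $-\infty$ to $\infty$. After rescaling $u$, one of them has the same mean and variance as $f_s$.

The difference $f_s-\tilde f$ is then orthogonal to all quadratics, so it changes sign at least three times. On the other hand, $\ln(f_s/\tilde f)$ is a combination of four powers of $u$. By Descartes' rule it has at most three positive zeros, and it is positive at large $u$.

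There are thus exactly three crossings $v_1,v_2,v_3$, and $\int(f_s-\tilde f)\prod_l(u-v_l)\,\mathrm du>0$. Hence $f_s$ has the larger $\mu_3$.

#### 2. The case $m=2$, $\eta\ge1/4$

Rescale $u$ so that $\Phi=(u-\mu)^2/2$, with $\mu=\sqrt\beta/2$. Then $\kappa=a+y-\mu$, where $y(a):=\gamma/a=\eta a$. Equation (27) and its derivative give

$$
y'=\frac1{ay}-\frac1{a^2}-1,\qquad D:=ay^2y''=2\eta^2-\eta-y'. \tag{29}
$$

Suppose that $D>0$ and $\eta\ge1/4$ at some point $a_+$. Let $(a_-,a_+]$ be the maximal interval ending there on which $D>0$. On it $y'<2\eta^2-\eta<\eta$, so $\eta'=(y'-\eta)/a<0$. Therefore $\eta\ge1/4$ throughout, and

$$
D'=(4\eta-1)\eta'-y''<0 .
$$

Thus $D$ cannot vanish at the left endpoint, and $a_-=0$. But then $y$ is convex with $y(0^+)=0$, so $\eta=y/a$ is nondecreasing. This contradiction proves $\kappa''=y''\le0$ whenever $\eta\ge1/4$.

#### 3. The case $m=1$, $\eta\le1/4$

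Rescale so that the density is $f\propto\exp(-\frac23u^{3/2}+\xi u)$. In this subsection, brackets denote averages under $f$, primes denote $u$-derivatives, and $\bar r=\langle r\rangle$. Integration by parts gives

$$
\langle(r-\xi)\chi\rangle=\langle\chi'\rangle+\chi(0)f(0). \tag{30}
$$

Taking $\chi=1$ shows that $\bar r>\xi$.

The polynomial $P=(u-a)^2-(\mu_3/\gamma)(u-a)-\gamma$ is orthogonal to $1$ and $u$. It therefore has two positive roots, and $P(0)>0$. Subtracting the chord through these roots shows that $\langle Pq\rangle\le0$ for every concave $q$. With $\chi=(r+\bar r)P$, Eq. (30) gives

$$
\langle(r+\bar r)P'\rangle=\Big\langle P\Big[u+(\bar r-\xi)r-\bar r\xi-\frac1{2r}\Big]\Big\rangle-\bar rP(0)f(0)\le0,
$$

since the bracket is concave in $u$. Evaluating the left-hand side yields

$$
\mu_3\ge\gamma\,\mathrm{Cov}(r,u)/\bar r. \tag{31}
$$

Next let $Q=u/a-2r/\bar r+1$, for which $\langle Q\rangle=\langle(uQ)'\rangle=0$. Equation (30) with $\chi=uQ$ gives $\langle r^3Q\rangle=\xi\langle uQ\rangle$.

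As a quadratic in $r$, $Q$ has two positive roots, with sum $2a/\bar r$ and product $a$. The chord of the convex function $u^{3/2}$ through these roots has slope $\lambda=2a/\bar r-\bar r/2>\xi$. The difference between $u^{3/2}$ and this chord has the sign of $Q$, so

$$
0\le\langle(r^3-\lambda u)Q\rangle=(\xi-\lambda)\langle uQ\rangle .
$$

Hence $\langle uQ\rangle=\gamma/a-2\,\mathrm{Cov}(r,u)/\bar r\le0$. Combining this with Eq. (31) gives $\mu_3/a^3\ge\eta^2/2$, which implies Eq. (28) for $\eta\le1/4$.

#### 4. Tangent inequality for the Stuart–Landau oscillator

For $m=2$, we have $y''\le0$ wherever $y'\ge0$. This follows from step 2 if $\eta\ge1/4$, and directly from Eq. (29) otherwise. Thus $y$ is increasing and concave up to some $a_*$, and nonincreasing afterward. If $a_*=\infty$, there is nothing to prove.

Otherwise, $y'(a_*)=0$ gives $\eta=1/(1+a_*^2)$, and $D\le0$ gives $\eta\le1/2$. Therefore $a_*\ge1$ and

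$$
\kappa(a_*)=a_*+\frac{a_*}{1+a_*^2}-\mu\ge\frac32-\frac{\sqrt\beta}2 .
$$

For $\beta\le9$, it follows that $a_c\le a_*$. The tangent to $y$ at $a_c$ then has nonnegative slope and lies above $y$ everywhere. Since $\kappa-y$ is affine, $\kappa$ also lies below its tangent at $a_c$.

### H. Large populations

#### 1. Threshold

We use the notation of Appendix C, with $s=\beta K/2$. Given the oscillators, $w$ is Gaussian about $N^{-1}\sum_iz_i$ with variance $1/(Ns)$. At fixed $K$, it therefore coincides with the mean field as $N\to\infty$.

Up to normalization, $h(su)$ is the factor $H_1(u)$ of a pair with $J_{12}=s$, so $h$ is log-concave. Being also analytic and integrable, it has a unique maximizer. Moreover,

$$
h'(0)/h(0)=sa(s)-1=-a(s)\,\kappa(a(s)).
$$

The maximizer is thus $x=0$ for $s\le s_c$ and is positive for $s>s_c$. Since $h^N$ concentrates at the maximizer, $K_c$ is the synchronization threshold.

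The conditional mean $\bar u(x)$ of $u_i$ given $x$ is continuous in $(s,x)$. It satisfies $\bar u(0)=a(s)$ and $\int\bar u\,h\,\mathrm dx=a_0$. Laplace's method therefore gives $a_i\to a(s)$ whenever $s_N\to s\in(0,s_c]$. This proves Eq. (18) and the reverse implication in Eq. (19).

#### 2. Uniqueness of the optimum

It suffices to show that $\liminf a_i>a_c$ along any sequence $s_N\to s\in[0,\infty]$ with $s\ne s_c$.

If $s<s_c$, note that $f^{(i)}/f_{s_N}$ is a mixture of increasing Bessel factors. Hence $a_i\ge a(s_N)\to a(s)>a_c$.

If $s>s_c$, the density of $w$ is proportional to the $N$th power of

$$
\hat h_{s_N}(w)=\frac{s_N}\pi\int e^{-s_N|z-w|^2}p_0(|z|)\,\mathrm d^2z .
$$

These functions have a fixed integral and converge uniformly to $\hat h_s$, where $\hat h_\infty=p_0$. Thus $|w|$ concentrates at the maximizing radius $w_*>0$. By Fatou's lemma, $\liminf a_i$ is at least the mean $\hat a$ of $u$ under the limiting conditional law. For $s=\infty$, $\hat a=1>a_c$.

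For finite $s$, that law is proportional to $e^{-\Phi(u)-s|z-w_*|^2}$. At the maximum, $\nabla\hat h_s=0$ and $\nabla^2\hat h_s\le0$. These conditions give $\langle z\rangle=w_*$ and $s\langle|z-w_*|^2\rangle\le1$. Integration by parts then yields

$$
\langle ug\rangle=1-s\langle|z-w_*|^2\rangle\ge0 .
$$

The density of $u$ is proportional to $f_s(u)\,\mathrm I_0(2sw_*\sqrt u)$. The Bessel factor is strictly log-concave, since $\mathrm I_0(\sqrt v)=\prod_l(1+v/j_l^2)$, where $j_l$ are the positive zeros of the Bessel function $\mathrm J_0$. The strict form of Eq. (9) gives $\hat a\,\kappa(\hat a)>\langle ug\rangle\ge0$. Hence $\hat a>a_c$, completing the proof of Eq. (19).

#### 3. Noise limits

As $T\to0$, Laplace's method gives $a(s)\to1$ and $\gamma\sim1/g'(1)=4T$, uniformly for bounded $s$. The condition $s_ca(s_c)=1$ then gives $s_c\to1$, and $a_0-a_c=\int_0^{s_c}\gamma\,\mathrm ds\sim4T$. This is Eq. (20).

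As $T\to\infty$ at fixed $s>0$, $f_s$ and its moments converge to those of $se^{-su}$. The ratio $\langle u^{1+m/2}\rangle_s/\langle u\rangle_s$ decreases with $s$, equals one at $s_c$, and tends to $\Gamma(2+m/2)s^{-m/2}$. Therefore $s_c\to\Gamma(2+m/2)^{2/m}$, which is Eq. (21).
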